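\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ncHyperCom}{ncHyperCom}
\DeclareMathOperator{\ncGrav}{ncGrav}
\DeclareMathOperator{\HyperCom}{HyperCom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}{Remark}[subsection]
\newtheorem{example}{Example}[subsection]

\begin{document}

\title[Affine cells of brick manifolds]{Affine cells of brick manifolds\\ and noncommutative hypercommutative algebras}
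\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Dotsenko, Shadrin and Vallette that the homology of the complex brick operad is the operad of noncommutative hypercommutative algebras. We show that brick manifolds are paved by affine cells indexed by the planar trees in which the last input of every vertex is a leaf, and that the defining relations rewrite every planar tree in terms of those. The proof works over the integers. It uses no toric geometry, Gr\"obner bases, Koszul duality or comparison of dimensions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The homology groups of the Deligne--Mumford spaces $\overline{\mathcal{M}}_{0,n+1}$ form the operad $\HyperCom$ of genus zero cohomological field theories. It is generated by the fundamental classes, and its relations come from linear equivalences between boundary divisors \cite{Keel92,KM94,Get95}. Dotsenko, Shadrin and Vallette \cite{DSV} found a nonsymmetric (ns) version of this picture. There the moduli spaces are replaced by certain brick manifolds $\calB(n)$ of Escobar \cite{Esc16}, and $\HyperCom$ is replaced by the ns operad $\ncHyperCom$ with generators $\nu_n$ of arity $n\ge2$ and degree $2n-4$, and with relations
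\begin{equation}\label{eq:WDVV}
\sum_{j=2}^{i}\nu_{n-j+1}\circ_{i-j+1}\nu_j=\sum_{k=2}^{n-i+1}\nu_{n-k+1}\circ_i\nu_k,\qquad 2\le i\le n-1 .
\end{equation}
The theorem that ties the algebra to the geometry \cite[Sec.~5.1]{DSV} is the isomorphism of ns operads
\begin{equation}\label{eq:main}
\ncHyperCom\cong H_\bullet(\calB),\qquad \nu_n\mapsto[\calB(n)] .
\end{equation}

The original proof constructs a surjection and then shows that both sides have the Narayana numbers as graded dimensions. On the geometric side, this uses the identification of $\calB(n)$ with the toric variety of Loday's associahedron, and the $h$-vector of that polytope. On the algebraic side, it uses a Gr\"obner basis of the gravity operad $\ncGrav$, established through an embedding into a Gerstenhaber-type operad, followed by Koszul duality and a computation with generating functions. The result has been extended to all graph associahedra by Dotsenko, Keilthy and Lyskov \cite[Th.~6.7]{DKL}, who work with toric varieties and develop Gr\"obner bases and Koszul duality for a new operad-like structure. A further extension is due to Coron \cite{Coron}, who starts from the Feichtner--Yuzvinsky rings of wonderful models \cite{DCP95,FY04}. One can also deduce \eqref{eq:main} from the description of Chow groups and homology of toric varieties \cite{Dan78,FS97}, after identifying the fan of $\calB(n)$ and matching compositions with orbit closures. That route places the work in the identification and in the theorems quoted.

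In this paper, we prove \eqref{eq:main} directly from the definition of brick manifolds. Call a planar rooted tree \emph{normal} if the last input of each of its vertices is a leaf. The proof consists of three observations.
\begin{itemize}
\item The variety $\calB(n)$ has an open subset $\CC^{n-2}$, with coordinates $t_2,\ldots,t_{n-1}$. The composites of these open cells along normal trees pave $\calB(n)$, so normal trees give a basis of homology.
\item The $i$-th relation \eqref{eq:WDVV} is the divisor of the coordinate $t_i$, so it holds in homology.
\item Each relation contains exactly one tree that is not normal, and eliminating that tree moves the last leaf towards the root. So normal trees span $\ncHyperCom$.
\end{itemize}
A linear map that sends a spanning family to a basis is an isomorphism, so nothing has to be counted. The only results quoted in the proof are the two standard facts on cycle classes of Section~\ref{sec:cycles}. The Narayana numbers and the Koszul property of $\ncHyperCom$ come out as corollaries.

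Several ingredients are borrowed. The description of $\calB(n)$ by linear forms comes from \cite[Sec.~5.2]{DSV} and \cite[Sec.~3]{DKL}. The functions $t_i$ are the maps to $\PP^1$ from which the relations are obtained in \cite{DSV}; we compute the multiplicities of their zeros and poles in an explicit chart. Our paving is of Bia{\l}ynicki-Birula type \cite{BB73}, and such pavings exist for all smooth projective toric varieties \cite[Sec.~5.2]{FulToric}. Bases of tree monomials for operads of this kind appear in \cite{DSV,Dot22,DKL,Coron}, and we make no claim of novelty for the basis itself. Our contribution is to construct the cells directly as operadic composites, so that the same trees serve on both sides of \eqref{eq:main}.

\subsection*{Layout}
Section~\ref{sec:recollections} fixes the notation and states the results we quote. In Section~\ref{sec:geometry}, we construct the cells and compute the divisors. In Section~\ref{sec:homology}, we prove the theorem and derive its corollaries. The Appendix checks that our formulas for the brick operad agree with those of \cite{DSV}.

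\section{Notation and recollections}\label{sec:recollections}

Varieties are complex and reduced, and are not assumed irreducible. Homology and linear operads are taken over $\ZZ$ unless we say otherwise. All degrees are even, so no signs arise.

\subsection{Gaps and compositions}

An operation with $n$ inputs has $m=n-1$ \emph{gaps}, the $i$-th one lying between the inputs $i$ and $i+1$. For a ns operad $\mathcal{P}$ and a totally ordered set $\Gamma$ with $m$ elements, we write $\mathcal{P}[\Gamma]$ for $\mathcal{P}(m+1)$, with its gaps labelled by $\Gamma$. By default, $\Gamma=\{1,\ldots,m\}$. Intervals are nonempty, and the intervals of a subset of $\Gamma$ are taken with respect to the induced order.

A subset $S\subset\Gamma$ with $k\ge1$ elements cuts $\Gamma\setminus S$ into consecutive, possibly empty, \emph{blocks} $K_0,\ldots,K_k$. The composition of the operad is then a map
\[
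\gamma_S\colon\mathcal{P}[S]\times\mathcal{P}[K_0]\times\cdots\times\mathcal{P}[K_k]\to\mathcal{P}[\Gamma].
\]
If $\Gamma\setminus S$ is a single interval $K=[a,b]$, this is the partial composition $\circ_a$, which we also denote by $\circ_K$.

\subsection{The operad \texorpdfstring{$\ncHyperCom$}{ncHyperCom}}

By a \emph{tree} we mean a planar rooted tree in which every vertex $v$ has $n_v\ge2$ inputs. The tree $\id$ with no vertices is allowed. Trees form a basis of the free ns operad on the generators $\nu_n$. The trees with $n$ leaves and two vertices are
\[
\delta_K=\nu_{n-|K|}\circ_{\min K}\nu_{|K|+1},\qquad K\subsetneq\Gamma\text{ an interval}.
\]
Let $1_K$ be the indicator function of $K$. The difference of the two sides of \eqref{eq:WDVV} is
\begin{equation}\label{eq:R}
R_{n,i}=\sum_{\min K=i}\delta_K-\sum_{\max K=i-1}\delta_K=\sum_K\bigl(1_K(i)-1_K(i-1)\bigr)\,\delta_K .
\end{equation}

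\begin{definition}
The operad $\ncHyperCom$ is the quotient of the free ns operad on the $\nu_n$ by the ideal generated by the $R_{n,i}$ for $2\le i\le n-1$.
\end{definition}

\begin{remark}
In \cite[Sec.~4.4]{DSV}, this operad is introduced as the quadratic dual of the suspension of $\ncGrav$, which gives the same presentation. Indeed, in the basis dual to $\{\delta_K\}$, the gravity relations read $\delta_K^*=\sum_{j\in K}\delta_{\{j\}}^*$ and $\sum_{j\in\Gamma}\delta_{\{j\}}^*=0$. Their annihilator consists of the elements $\sum_K\bigl(\sum_{j\in K}c_j\bigr)\delta_K$ with $\sum_{j\in\Gamma}c_j=0$, and these are the linear combinations of the $R_{n,i}$.
\end{remark}

\subsection{Cycle classes}\label{sec:cycles}

An irreducible closed subvariety $V$ of a projective variety $X$ has a class $[V]\in H_{2\dim V}(X)$. These classes are compatible with closed embeddings and with products \cite[Sec.~19.1]{FulIT}.

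\begin{proposition}[{\cite[Prop.~19.1.1]{FulIT}}]\label{prop:principal}
If $f$ is a nonzero rational function on an irreducible projective variety $X$, then the divisor $\Div(f)=\sum_V\ord_V(f)\,V$ has class zero in $H_\bullet(X)$.
\end{proposition}

Call a finite partition of a variety \emph{filtrable} if its parts can be listed as $Z_1,Z_2,\ldots$ so that every union $Z_1\cup\cdots\cup Z_r$ is closed. A \emph{paving} is a filtrable partition whose parts, called \emph{cells}, are isomorphic to affine spaces. By using lexicographic orders, one sees that a product of pavings is a paving, and that pavings of the parts of a filtrable partition together form a paving.

\begin{proposition}[{\cite[App.~B.3, Lemma~6]{FulYT}}]\label{prop:basis}
For any paving of a projective variety $X$, the classes of the closures of the cells form a basis of $H_\bullet(X)$.
\end{proposition}

\section{Geometry of brick manifolds}\label{sec:geometry}

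In this section, we describe the brick operad in terms of linear forms, and then establish the first two observations of the Introduction.

\subsection{The brick operad}

For $I\subset\Gamma$, we regard $\CC^I$ as the space of functions on $\Gamma$ supported on $I$, and write $v|_I$ for the product $1_I\,v$. We denote a point of $\PP(\CC^I)$ and a vector representing it by the same letter. Equalities between such points are understood up to a nonzero scalar.

\begin{definition}
The \emph{brick manifold} $\calB[\Gamma]$ is the projective variety of families $x=(x_I)$, indexed by the intervals $I\subset\Gamma$, such that $x_I\in\PP(\CC^I)$ and $x_J|_I\in\CC x_I$ whenever $I\subset J$. In particular, $\calB[\varnothing]$ is a point. The composite $x=\gamma_S(u;y^0,\ldots,y^k)$ is given by
\begin{equation}\label{eq:composition}
x_I=\begin{cases}
u_{I\cap S}&\text{if } I\cap S\ne\varnothing,\\
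y^j_I&\text{if } I\subset K_j.
\end{cases}
\end{equation}
\end{definition}

This is the brick operad of \cite{DSV}, with each hyperplane replaced by its equation; see Appendix~\ref{sec:dictionary}. We shall use the definition in the following form:
\begin{equation}\label{eq:restrict}
\text{if } I\subset J \text{ and } x_J|_I\ne0,\text{ then } x_I=x_J|_I .
\end{equation}

\begin{proposition}\label{prop:image}
The map $\gamma_S$ is an isomorphism onto the closed subset of those $x\in\calB[\Gamma]$ for which $x_I$ is supported on $S$ whenever $I$ meets $S$.
\end{proposition}

\begin{proof}
The image lies in this subset by \eqref{eq:composition}. Conversely, let $x$ belong to it. For an interval $A$ of $S$, let $\bar A$ be the smallest interval of $\Gamma$ containing $A$. Put $u_A=x_{\bar A}$, which is supported on $\bar A\cap S=A$, and put $y^j_I=x_I$ for $I\subset K_j$. These families inherit the compatibility conditions from $x$. If $A=I\cap S$ is nonempty, then $x_I$ is supported on $A\subset\bar A\subset I$, so $x_I=x_{\bar A}=u_A$ by \eqref{eq:restrict}. Hence the morphism $x\mapsto(u;y^0,\ldots,y^k)$ is inverse to $\gamma_S$.
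\end{proof}

It follows that, for a tree $T$ with $n$ leaves, composition along $T$ is a closed embedding
\[
\gamma_T\colon\prod_{v}\calB(n_v)\hookrightarrow\calB(n).
\]

\subsection{Affine cells}

Let $U(n)=U[\Gamma]\subset\calB[\Gamma]$ be the open subset on which every $x_I$ has nonzero coordinate at $\min I$. For $2\le i\le m$, put
\[
t_i=\frac{x_{[i-1,i]}(i)}{x_{[i-1,i]}(i-1)} .
\]
For $x\in U[\Gamma]$ and $a<i\le b$, the restriction of $x_{[a,b]}$ to $[i-1,i]$ is a multiple of $(1,t_i)$. Therefore
\[
x_{[a,b]}=(1:t_{a+1}:t_{a+1}t_{a+2}:\cdots:t_{a+1}\cdots t_b).
\]
Conversely, this formula defines a point of $U[\Gamma]$ for all values of the $t_i$. Thus $U(n)\cong\CC^{n-2}$, and for every tree $T$ the subvariety
\[
C_T=\gamma_T\Bigl(\prod_v U(n_v)\Bigr)\subset\calB(n)
\]
is an affine space.

\begin{proposition}\label{prop:paving}
The subvarieties $C_T$, where $T$ runs over the normal trees with $n$ leaves, form a paving of $\calB(n)$.
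\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. For $x\in\calB[\Gamma]$, put
\[
S(x)=\{i\in\Gamma\mid x_{[i,m]}(i)\ne0\}.
\]
This set contains $m$. For each $S\ni m$, let $Z_S$ be the set of points with $S(x)=S$. The condition $S(x)\subset S$ is closed, so the $Z_S$, listed by increasing $|S|$, form a filtrable partition. The last block $K_k$ of such a set $S$ is empty, and we claim that
\begin{equation}\label{eq:ZS}
Z_S=\gamma_S\bigl(U[S]\times\calB[K_0]\times\cdots\times\calB[K_{k-1}]\times\{\id\}\bigr).
\end{equation}
For $x$ in the right-hand side, we have $x_{[i,m]}=u_{[i,m]\cap S}$ with $u\in U[S]$. Its $i$-th coordinate is nonzero exactly when $i\in S$, so $x\in Z_S$.

Conversely, let $x\in Z_S$, let $I=[a,b]$ be an interval meeting $S$, and put $s=\min(I\cap S)$. If $x_{[a,m]}(j)\ne0$, then $x_{[j,m]}(j)\ne0$ by \eqref{eq:restrict}, that is, $j\in S$. So $x_{[a,m]}$ is supported on $S\cap[a,m]\subset[s,m]$. It is therefore equal to $x_{[s,m]}$, whose $s$-th coordinate is nonzero. Since $s\in I$, we get $x_I=x_{[a,m]}|_I$. Thus $x_I$ is supported on $S$, and $x_I(s)\ne0$. By Proposition~\ref{prop:image}, the first property says that $x=\gamma_S(u;y^0,\ldots,y^k)$, and the second one then says that $u\in U[S]$. This proves \eqref{eq:ZS}.

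By \eqref{eq:ZS} and the induction hypothesis, $Z_S$ is paved by the $C_T$ with $T=\nu_{k+1}(T_0,\ldots,T_{k-1},\id)$, where $T_j$ is a normal tree with $|K_j|+1$ leaves. As $S$ varies, each normal tree with $n$ leaves occurs exactly once.
\end{proof}

\subsection{Boundary divisors}

For an interval $K\subsetneq\Gamma$, let $D_K$ be the image of $\circ_K$. By Proposition~\ref{prop:image}, it is isomorphic to $\calB[\Gamma\setminus K]\times\calB[K]$, and consists of the points with $x_I|_K=0$ for all $I\not\subset K$. Let $\calB^\circ[\Gamma]$ be the open subset on which $x_\Gamma$ has no zero coordinate. By \eqref{eq:restrict}, the map $x\mapsto x_\Gamma$ identifies it with $(\CC^\times)^\Gamma/\CC^\times$.

\begin{proposition}\label{prop:divisor}
For $m\ge1$, the variety $\calB[\Gamma]$ is irreducible of dimension $m-1$. The $D_K$ are distinct prime divisors, and
\[
\Div(t_i)=\sum_K\bigl(1_K(i)-1_K(i-1)\bigr)\,D_K,\qquad 2\le i\le m .
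\]
\end{proposition}

\begin{proof}
Let us first check that the complement of $\calB^\circ[\Gamma]$ is the union of the $D_K$. No $D_K$ meets $\calB^\circ[\Gamma]$. If $x\notin\calB^\circ[\Gamma]$, let $K$ be a maximal interval on which $x_\Gamma$ vanishes. An interval $I\not\subset K$ that meets $K$ contains a neighbour of $K$, at which $x_\Gamma$ is nonzero. So $x_I=x_\Gamma|_I$ vanishes on $K$, and $x\in D_K$.

Now fix $K$. Let $W_K$ be the open subset on which $y=x_\Gamma|_{\Gamma\setminus K}$ has no zero coordinate in $\Gamma\setminus K$ and $z=x_K$ has no zero coordinate in $K$. Choose $p\in\Gamma\setminus K$ and $q\in K$, normalise $y(p)=z(q)=1$, and put $\varepsilon=x_\Gamma(q)$. Then $x_\Gamma=y+\varepsilon z$, and \eqref{eq:restrict} gives
\[
x_I=\begin{cases}
z|_I&\text{if } I\subset K,\\
(y+\varepsilon z)|_I&\text{otherwise}.
\end{cases}
\]
Conversely, these formulas define a point of $W_K$ for all such $y$, $z$ and all $\varepsilon\in\CC$. Hence
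\[
W_K\cong\calB^\circ[\Gamma\setminus K]\times\calB^\circ[K]\times\CC .
\]
The locus $\varepsilon\ne0$ is $\calB^\circ[\Gamma]$, and the locus $\varepsilon=0$ is $\calB^\circ[\Gamma\setminus K]\circ_K\calB^\circ[K]$. By induction on $m$, the variety $D_K$ is irreducible of dimension $m-2$, and the latter locus is dense in it. So every $D_K$ lies in the closure of $\calB^\circ[\Gamma]$, which proves the first assertion. The $D_K$ are distinct because, at a general point of $D_K$, the vector $x_\Gamma$ vanishes exactly on $K$.

Finally, the function $t_i=x_\Gamma(i)/x_\Gamma(i-1)$ is invertible on $\calB^\circ[\Gamma]$, and on $W_K$ it is the product of $\varepsilon^{1_K(i)-1_K(i-1)}$ and an invertible function.
\end{proof}

\section{Homology of the brick operad}\label{sec:homology}

In this section, we establish the remaining observation, which is purely algebraic, and combine the three.

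\subsection{Normal trees}

\begin{proposition}\label{prop:span}
The normal trees span $\ncHyperCom$.
\end{proposition}

\begin{proof}
Solving $R_{r,i}=0$ for its term $\delta_{[i,r-1]}$, we obtain
\begin{equation}\label{eq:rewrite}
\nu_i\circ_i\nu_{r-i+1}=\sum_{a=1}^{i-1}\delta_{[a,i-1]}-\sum_{b=i}^{r-2}\delta_{[i,b]},\qquad 2\le i\le r-1 .
\end{equation}
Every composite of two generators at the last input occurs as a left-hand side. In each tree on the right-hand side, the last leaf is attached to the root vertex.

Let $T\ne\id$ be a tree. We argue by induction on its number of leaves and, for a fixed number of leaves, on the number $d$ of vertices between the root and the last leaf. If $d=1$, then $T=\nu_{k+1}(T_0,\ldots,T_{k-1},\id)$. The $T_j$ have fewer leaves, so they are combinations of normal trees, and hence so is $T$. If $d>1$, we apply \eqref{eq:rewrite} to the root vertex and its last child. This expresses $T$ through trees with the same number of leaves and with $d-1$ in place of $d$.
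\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
The assignment $\nu_n\mapsto[\calB(n)]$ defines an isomorphism of ns operads
\[
\ncHyperCom\cong H_\bullet(\calB),
\]
and the normal trees form a basis of this operad. The same holds with coefficients in any commutative ring.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:divisor}, the variety $\calB(n)$ is irreducible and has a fundamental class of degree $2n-4$. The assignment thus defines a morphism from the free ns operad to $H_\bullet(\calB)$. It sends a tree $T$ to the class of the image of the closed embedding $\gamma_T$. This image is the closure of $C_T$, since each $U(n_v)$ is dense in $\calB(n_v)$.

In particular, $\delta_K$ is sent to $[D_K]$. By \eqref{eq:R} and Proposition~\ref{prop:divisor}, the element $R_{n,i}$ is sent to the class of $\Div(t_i)$, which is zero by Proposition~\ref{prop:principal}. So the morphism factors through $\ncHyperCom$.

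The normal trees span $\ncHyperCom$ by Proposition~\ref{prop:span}, and their images form a basis of $H_\bullet(\calB)$ by Propositions~\ref{prop:paving} and~\ref{prop:basis}. Hence they form a basis themselves, and the morphism is an isomorphism. Since the homology is free, the last assertion follows from the universal coefficient theorem.
\end{proof}

\begin{example}
The surface $\calB(4)$ has five cells. The open one is indexed by $\nu_4$, the three affine lines by $\nu_3\circ_1\nu_2$, $\nu_3\circ_2\nu_2$ and $\nu_2\circ_1\nu_3$, and the point by $\nu_2\circ_1(\nu_2\circ_1\nu_2)$. The divisors of $t_2$ and $t_3$ give the classes of the two remaining boundary curves:
\[
\nu_2\circ_2\nu_3=\nu_3\circ_1\nu_2-\nu_3\circ_2\nu_2,\qquad
\nu_3\circ_3\nu_2=\nu_2\circ_1\nu_3+\nu_3\circ_2\nu_2 .
\]
\end{example}

\subsection{Narayana numbers and the Koszul property}

The next two results are proved in \cite[Sec.~4.4]{DSV} before the isomorphism \eqref{eq:main}, and the first one is used there to establish it. Here they follow from it.

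\begin{corollary}
For $n\ge2$, the component of degree $2k$ of $\ncHyperCom(n)$ is free of rank $\frac1{n-1}\binom{n-1}{k}\binom{n-1}{k+1}$.
\end{corollary}

\begin{proof}
A normal tree with $n$ leaves has degree $2k$ exactly when it has $n-1-k$ vertices. Delete the last input of every vertex, and regard the $k+1$ remaining leaves as nodes without children. This is a bijection onto the plane trees with $n$ nodes of which $k+1$ have no children, and these are counted by the stated Narayana number \cite[Ex.~6.36]{Stanley}.
\end{proof}

\begin{corollary}
Over any field, the operad $\ncHyperCom$ is Koszul.
\end{corollary}

\begin{proof}
We use the mirror image of the path degree-lexicographic order on trees \cite[Ch.~3]{BD}, so that the lengths of the paths to the last leaf are compared first. The leading term of $R_{r,i}$ is then the left-hand side of \eqref{eq:rewrite}. The trees not divisible by these leading terms are the normal trees, which are linearly independent by Theorem~\ref{th:main}. So the $R_{r,i}$ form a quadratic Gr\"obner basis, and an operad that has such a basis is Koszul \cite{Hof10,DK10}.
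\end{proof}

\appendix

\section{Subspaces and linear forms}\label{sec:dictionary}

In this appendix, we translate the definitions of \cite[Sec.~5.1]{DSV} into those of Section~\ref{sec:geometry}.

A point of $\calB(n)$ is defined there as a family of subspaces $V_{a,b}\subset\CC^\Gamma$ of dimension $b-a+1$, indexed by the proper intervals $[a,b]$ of the set of inputs. The family increases with the interval, and its extreme members are fixed: $V_{1,b}=\CC^{[1,b]}$ and $V_{a,n}=\CC^{[a-1,n-1]}$. For $1<a\le b<n$, the space $V_{a,b}$ is therefore a hyperplane in $V_{1,b}\cap V_{a,n}=\CC^I$, where $I=[a-1,b]$. Denote it by $H_I$, and let $x_I$ be the vector of coefficients of its equation. For a single gap $I$, put $H_I=0$; in this case there is only one choice of $x_I$. Once $H_I\subset\CC^I$, the inclusions involving the fixed members hold automatically. The other inclusions say that $H_I\subset H_J$ for $I\subset J$, which is equivalent to $x_J|_I\in\CC x_I$. So the two definitions give the same variety.

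Next, let the inputs of a family $V^2$ be $l,\ldots,r$, let those of a family $V^1$ be $1,\ldots,l-1,*,r+1,\ldots,n$, and put $K=[l,r-1]$. After grouping cases, the composite at the input $*$ is defined in \cite{DSV} by
\[
V_{a,b}=\begin{cases}
V^1_{a,b}&\text{if } b<l \text{ or } a>r,\\
V^2_{a,b}&\text{if } [a,b]\subsetneq[l,r],\\
V^1_{a,l-1}\oplus\CC^{[l,b]}&\text{if } a<l\le b<r,\\
V^1_{r+1,b}\oplus\CC^{[a-1,r-1]}&\text{if } l<a\le r<b,\\
V^1_{a',b'}\oplus\CC^{K}&\text{if } a\le l \text{ and } r\le b,
\end{cases}
\]
where $a'$ and $b'$ are obtained from $a$ and $b$ by replacing $l$ and $r$ with $*$. Let $1<a\le b<n$ and $I=[a-1,b]$. If $I\subset K$, we are in the second case, and $H_I=H^2_I$. In all other situations, the formula reads
\[
H_I=H^1_{I\setminus K}\oplus\CC^{I\cap K}.
\]
This includes the second case with $a=l$ or $b=r$, where $I\setminus K$ is a single gap and $V^2_{a,b}=\CC^{I\cap K}$ is an extreme member. Passing to equations, we obtain \eqref{eq:composition} for $S=\Gamma\setminus K$. The formula for a general $S$ follows by inserting the blocks one at a time.

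\end{document}
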